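# Beyond 1/3 for the Knapsack Prophet Inequality, and Tight Guarantees for Bounded Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ma and Zhang determined the best guarantees relative to the LP relaxation for $k$-unit prophet inequalities, namely $\gamma_k^*$, and for online stochastic knapsack, namely $1/(3+e^{-2})\approx0.319$. We strengthen both results.

We first show that the $k$-unit guarantee survives when unit demands are replaced by arbitrary random sizes in $[0,1]$, provided the last query served may overflow. For every $k\ge2$, this gives the tight guarantee for the generalized magician's problem with a known instance, where the previous bound was $1-1/\sqrt k$.

We then prove that for knapsack with fixed sizes and arbitrary independent rewards, an online policy collects $0.343$ of the prophet's reward. This exceeds $1/3$, which we show is a limit even for the ex-ante relaxation over the integral knapsack polytope. With random sizes, we show that the optimal ratio is strictly below $2/5$.

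## 1. Introduction

In online resource allocation, a decision-maker with limited capacity must serve or reject random queries as they arrive. Its reward is compared to that of a prophet who sees all queries in advance. We consider two single-resource problems.

**Multi-unit allocation.** Each query consumes at most one of $k$ units. Jiang, Ma and Zhang (2021), henceforth JMZ, found the tight LP-relative guarantee $\gamma_k^*$ when a served query consumes exactly one unit. For fractional consumption, Alaei, Hajiaghayi and Liaghat (2013) obtained $1-1/\sqrt k$ through the *generalized magician's problem*.

**Online knapsack.** Each query may consume any fraction of the capacity. JMZ obtained $1/(3+e^{-2})$ and proved that it is tight relative to the LP. They left open how much more is possible relative to the prophet.

### 1.1. Scope of this Paper

Queries are independent, their distributions have finite support, and both the distributions and the arrival order are known in advance. Our guarantees concern optimal online policies, and we make no claims about running time. In contrast, the procedures of JMZ and of Alaei et al. can learn each distribution on arrival.

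### 1.2. Contribution of this Paper

**Multi-unit allocation.** Theorem 1 shows that, among sizes in $[0,1]$ with given means, sizes in $\{0,1\}$ are the worst case when the last query served may overflow. Theorem 2 deduces the tight guarantee $\gamma_{k-1,k}$ for the generalized magician. The same guarantee holds for knapsack with sizes at most $1/k$, and it cannot be improved if any larger sizes are allowed.

**Online knapsack.** Theorem 3 gives a guarantee of $0.343$ when sizes are fixed and rewards are random. The hard instance of JMZ is of this kind, so their LP cannot certify more than $0.319$ in this model. Proposition 1 shows that replacing their capacity constraint by the exact convex hull of the feasible sets cannot certify more than $1/3$.

We do not determine the optimal ratio. A simple example suggests $2/5$, but Theorem 4 refutes this value for random sizes.

| Problem | Previous guarantee | This paper |
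|---|---|---|
| Generalized magician | $1-1/\sqrt k$ | $\gamma_{k-1,k}$ (tight) |
| Knapsack with fixed sizes, against the prophet | $0.319$ | $0.343$ |

### 1.3. Roadmap

Section 2 states the problems and explains our techniques. Sections 3 and 4 treat the multi-unit and knapsack settings, and Section 5 concludes. Longer proofs appear in the appendix.

## 2. Problem Formulations and New Techniques

### 2.1. Problem Formulations

Queries $t=1,\dots,T$ arrive in order. In *online knapsack*, query $t$ reveals a reward $r_t\ge0$ and a size $d_t\in(0,1]$, and the served queries must have total size at most 1. Sizes are *fixed* if every $d_t$ is deterministic. We write $\mathrm{ALG}$ and $\mathrm{OPT}$ for the expected rewards of the optimal online policy and of the prophet.

In the *knapsack online contention resolution (OCRS) problem*, each query is either inactive or reveals a size, and the expected total size is at most 1. A guarantee of $\gamma$ means that every query is served with probability at least $\gamma$, conditional on each size it can take.

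**Definition 1 ($m$-unit problem).** Query $t$ is active with probability $p_t$. A policy decides whether to serve $t$ before learning whether it is active. It may serve $t$ only if fewer than $m$ active queries have been served. Let $\Gamma_m(\mathbf p)$ be the largest $\gamma$ such that some policy serves every query with probability at least $\gamma$, and let
$$\gamma_{m,\lambda}=\inf\Big\{\Gamma_m(\mathbf p):\sum_tp_t\le\lambda\Big\}.$$

This is the $m$-unit OCRS problem in the form used by Alaei (2014). The constant of JMZ is $\gamma_k^*=\gamma_{k,k}$.

**Definition 2 (Generalized magician's problem).** Query $t$ has a size $X_t\in[0,1]$, revealed only after it is served, and $\sum_t\mathbb E X_t\le k$. A query may be served only if the total size served so far is at most $k-1$. The goal is to serve every query with probability at least $\gamma$.

### 2.2. New Techniques for the Multi-unit Setting

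A standard coupling turns an $m$-unit policy into a policy that serves fractions of queries. We round an optimal fractional policy so that the rounded load always exceeds the fractional load by an amount in $[0,1)$. LP duality on the scenario tree then shows that rounding loses no reward in expectation.

**Comparison to Yoshinaga and Kawase (2023).** They prove a tight guarantee of $1/2$ for hidden sizes when capacity is 1 and the overflowing query is kept. Theorem 1 gives this value for $m=1$ and the tight value $\gamma_m^*$ for every integer capacity $m$.

### 2.3. New Techniques for the Knapsack Setting

We do not use an ex-ante relaxation. We work with the prophet's Pareto frontier, which records the lightest set whose reward exceeds each level $y$. We show that the online policy does at least as well as an average point of this frontier. This already gives $1/3$.

To go further, we move the average toward higher levels with weights $e^{by}$. This is valid after thinning the instance at a rate proportional to $b$. Equality at $1/3$ would force the prophet's reward to be concentrated, and we show that a concentrated reward decreases slowly under thinning. Quantifying this tension gives $0.343$.

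### 2.4. Further Related Work

Earlier knapsack guarantees are due to Feldman, Svensson and Zenklusen (2021) and to Dütting et al. (2020). Goemans and Pan (2026) give an offline contention resolution scheme for the integral knapsack polytope.

Several of our ingredients have precedents.

- Truncating rewards at dynamic programming thresholds is in the spirit of Hill and Kertz (1981). Charging a hindsight solution against value functions is standard in information relaxation (Brown, Smith and Sun 2010).
- The Pareto frontier goes back to Nemhauser and Ullmann (1969). Its behavior under deletion is related to a monotonicity lemma of Goemans and Pan.
- Aminian, Niazadeh and Nuti (2026) simulate online those distributions on sets whose conditional inclusion probabilities are suitably bounded. Lemma 3 rests on a related idea.
- Lemma 4 adapts the coding argument of Paturi, Pudlák and Zane (1997), which Traxler (2009) and Scheder and Tan (2013) used to bound average sensitivity.

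## 3. Multi-unit Guarantees for Arbitrary Sizes

### 3.1. Rounding a Fractional Policy

Let $X_1,\dots,X_T\in[0,1]$ be independent. A *fractional policy* chooses $f_t\in[0,1]$ as a function of $X_1,\dots,X_{t-1}$, subject to
$$f_t+\sum_{\tau<t}f_\tau X_\tau\le m\qquad\text{for all }t.\tag{1}$$
An *integral policy* chooses $s_t\in\{0,1\}$ from the same information and independent randomness. It may set $s_t=1$ only when $\sum_{\tau<t}s_\tau X_\tau<m$. It can simulate the sizes of the queries it rejects, so it need not observe them.

**Lemma 1.** *For any constants $r_t\ge0$, the maximum of $\mathbb E\sum_tr_ts_t$ over integral policies is at least the maximum of $\mathbb E\sum_tr_tf_t$ over fractional policies.*

The proof is in Appendix A.1.

**Theorem 1.** *Let $p_t=\mathbb EX_t$. Some integral policy serves every query with probability at least $\Gamma_m(\mathbf p)$.*

*Proof.* Given $X=(X_1,\dots,X_T)$, draw independent bits $B_t$ with means $X_t$. Unconditionally, these are independent with means $p_t$. Run an optimal $m$-unit policy on them, with decisions $\hat s_t$, so that $\hat s_t+\sum_{\tau<t}\hat s_\tau B_\tau\le m$.

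The variable $f_t=\mathbb E[\hat s_t\mid X]$ depends only on $X_1,\dots,X_{t-1}$, and $\mathbb E[\hat s_\tau B_\tau\mid X]=f_\tau X_\tau$. Hence $f$ satisfies (1), and $\mathbb Ef_t\ge\Gamma_m(\mathbf p)$.

By Lemma 1, for every $r\ge0$ some integral policy earns at least $\Gamma_m(\mathbf p)\sum_tr_t$. The vectors $(\mathbb Es_t)_t$ of integral policies form a polytope, so the minimax theorem completes the proof. ∎

### 3.2. The Tight Guarantee

**Theorem 2.** *Let $k\ge2$ be an integer.*

1. *The best guarantee for the generalized magician's problem is exactly $\gamma_{k-1,k}$.*
2. *The knapsack OCRS problem with sizes at most $1/k$ admits the guarantee $\gamma_{k-1,k}$. For every $\delta>1/k$, no larger guarantee holds for sizes at most $\delta$.*

The proof is in Appendix A.2. Through the routing reduction of JMZ (Section 2.2), part 2 gives the same LP-relative guarantee for online assignment with many resources.

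For example, $\gamma_{1,2}=1/3$, whereas $1-1/\sqrt2\approx0.293$. In general, inequality (3) below gives
$$(1-1/k)\,\gamma^*_{k-1}\le\gamma_{k-1,k}\le\gamma^*_{k-1}.$$
Arbitrary sizes therefore cost only $O(1/k)$ relative to unit demands, while the loss $1-\gamma_k^*$ is of order $1/\sqrt k$.

## 4. Results for the Knapsack Setting

**Theorem 3.** *For online knapsack with fixed sizes and independent rewards, $\mathrm{ALG}\ge\mathrm{OPT}/2.915\ge0.343\cdot\mathrm{OPT}$.*

The theorem also covers Poisson arrivals of finitely many reward-size types. Such an instance is a limit of fixed-size instances in which each query offers one type with small probability.

### 4.1. The Frontier Inequality

If $\mathrm{ALG}=0$, all rewards vanish, so we may scale them to have $\mathrm{ALG}=1$. For a set $S$ of queries, write $d(S)=\sum_{t\in S}d_t$, and similarly for rewards.

**Lemma 2.** *There are independent rewards $v_t\in[0,1]$ with the following properties. Let $W_t(c)$ be the optimal online reward from $v_t,\dots,v_T$ with capacity $c$, and let $P=\max\{v(S):d(S)\le1\}$. Then*
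$$v_t+W_{t+1}(1-d_t)\le1\quad\text{for all }t,\qquad\text{and}\qquad\mathrm{OPT}\le1+\mathbb EP.$$

*Proof.* Let $V_t(c)$ be the value function for the original rewards, and set
$$v_t=\min\{r_t,\ V_{t+1}(1)-V_{t+1}(1-d_t)\}.$$
The Bellman equation gives $\mathbb E[r_t-v_t]=V_t(1)-V_{t+1}(1)$. These terms sum to 1, which proves the second claim. The first follows from $W_{t+1}\le V_{t+1}\le1$. ∎

**The frontier.** Order all sets of queries by total size, breaking ties by $\sum_{t\in S}2^t$. Adding the same new query to two sets preserves their order. For $y<P$, let $S_y$ be the first set with $v(S_y)>y$. This set is feasible, and it is empty exactly when $y<0$.

**Thinning.** Let $v_t$ have support $a_0<a_1<\dots<a_n$. For each $i\ge1$, toss an independent coin that is *on* with probability $\Pr(v_t=a_i\mid v_t\le a_i)$, and call $a_i$ the *value* of this coin. The maximum of $a_0$ and the values of the coins that are on has the law of $v_t$. We generate all rewards in this way.

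For $b\ge0$, let $\Pr_b$ be the law obtained by multiplying the odds of each coin of value $a$ by $e^{-ba}$. The functions $W_t$ always refer to the original law $\Pr_0$.

**Lemma 3.** *For every $b\ge0$,*
$$\mathbb E_b\int_0^Pe^{by}\big(v(S_y)-1\big)\,dy\le0 .$$

The proof is in Appendix B.1. At $b=0$, the lemma gives $\mathbb EP^2\le2\,\mathbb EP$. Hence $\mathbb EP\le2$ and $\mathrm{OPT}\le3$, and equality would require $P$ to be constant.

### 4.2. Proof of the Guarantee

For $y\ge0$, define the distribution function and the expected overshoot
$$q_b(y)=\Pr\nolimits_b(P\le y),\qquad o_b(y)=\mathbb E_b\big[(v(S_y)-y)\,\mathbb 1\{P>y\}\big].$$

**Lemma 4.** *For $y\ge0$, and with the convention $0\ln(1/0)=0$,*
$$\partial_b\,q_b(y)\le y\,q_b(y)\ln\frac1{q_b(y)}+o_b(y).$$

The proof is in Appendix B.2. The overshoot is an error term here, but it is a gain in Lemma 3. To combine the two lemmas, define
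$$z_b(y)=q_b(y)^{\,e^{by}},\qquad R(b)=\int_1^\infty\big(1-z_b(y)\big)\,dy,\qquad O(b)=\int_1^\infty e^{by}o_b(y)\,dy,$$
$$G(b)=1-\tfrac12e^{-3b/2},\qquad H(b)=\int_0^1(1-y)e^{by}\,dy+\int_1^{3/2}(y-1)\big(e^{3b/2}-e^{by}\big)\,dy .$$

**Lemma 5.** *For all $b\ge0$, we have $R'(b)\ge-O(b)$ and $G(b)R(b)^2+O(b)\le H(b)$.*

The proof is in Appendix B.3.

*Proof of Theorem 3.* Since $R(0)=\mathbb E(P-1)^+$, Lemma 2 gives $\mathrm{OPT}\le2+R(0)$. Suppose for a contradiction that $R(0)\ge0.915$.

Let $K(b)=H(b)-0.81\,G(b)$. By Lemma 5, whenever $R(b)\ge0.9$,
$$0\le O(b)\le K(b)\qquad\text{and}\qquad R'(b)\ge-K(b).\tag{2}$$
Both integrands defining $H$ are convex in $b\ge0$, and $G$ is concave. Thus $K$ and $K^+$ are convex. We have $H(0)=1/2$, and for $b>0$,
$$H(b)=e^{3b/2}\Big(\frac18-\frac1{2b}+\frac1{b^2}\Big)-\frac1b-\frac1{b^2}.$$
Direct evaluation gives the following bounds.

| $b$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
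|---|---|---|---|---|---|---|
| $K(b)\le$ | 0.095 | 0.0581 | 0.0306 | 0.0117 | 0.0007 | −0.003 |

The trapezoid rule overestimates the integral of a convex function, so
$$\int_0^{1/2}K^+(b)\,db\le0.1\,(0.0475+0.0581+0.0306+0.0117+0.0007)<0.015.$$
By (2), $R$ therefore stays above $0.9$ on $[0,1/2]$. Then (2) gives $0\le K(1/2)$, contradicting the table. ∎

### 4.3. Upper Bounds

Suppose that query $t$ has a fixed size and has reward $r_t$ with probability $p_t$, and reward 0 otherwise. The *configuration relaxation* maximizes $\sum_tr_tx_t$ over vectors $x\le\mathbf p$ in the convex hull of the feasible sets.

**Proposition 1.** *No guarantee above $1/3$ holds relative to the configuration relaxation.*

*Proof.* First come $n$ queries of size $1/n$, each with reward $1/(n\epsilon)$ with probability $\epsilon$. Next comes a query of size 1 with sure reward 1. The last query has size 1 and reward $1/\epsilon$ with probability $\epsilon$.

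Giving these three groups the weights $\epsilon$, $1-2\epsilon$ and $\epsilon$ is feasible and has value $3-2\epsilon$. An online policy can serve only one group. Conditioning on the first query it serves gives $\mathrm{ALG}\le1+1/(n\epsilon)$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

Against the prophet, consider the following fixed-size instance. First come $n$ queries of size $1/(4n)$ and sure reward $1/n$. Then, for $j=1,\dots,n$, a query of size $1-j/(4n)$ has reward 1 with probability $1/j$. The last query has size 1 and reward $n$ with probability $1/n$.

The largest $j$ with nonzero reward is uniform on $\{1,\dots,n\}$. Hence $\mathrm{ALG}\le1+1/n$, while $\liminf_n\mathrm{OPT}\ge5/2$. The ratio $2/5$ is therefore an upper bound. With random sizes, it is not the answer.

**Theorem 4.** *Some instance of online knapsack with random sizes has $\mathrm{ALG}<\frac25\,\mathrm{OPT}$.*

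The proof is in Appendix B.4. The margin it gives is very small.

## 5. Concluding Remarks

We extended the tight $k$-unit guarantee to arbitrary sizes, and we passed the $1/3$ limit of the configuration relaxation for knapsack with fixed sizes. The optimal ratio for fixed sizes lies in $[0.343,\,0.4]$ and remains open.

We have not extended Theorem 3 to general random sizes. The proof of Lemma 3 uses that all realizations of a query face the same price for capacity, which fails when their sizes differ. It is also open whether the guarantee of Theorem 2 can be attained without knowing the instance in advance.

## Appendix A. Proofs in Section 3

### A.1. Proof of Lemma 1

Optimizing over fractional policies is a finite LP, with one variable for each history. Let $f$ be optimal. Divide the optimal dual multipliers of (1) by the probabilities of their histories. This gives variables $\eta_t\ge0$, determined by $X_1,\dots,X_{t-1}$. By complementary slackness, whenever $0<f_t<1$,
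$$r_t=\eta_t+\mathbb E\Big[X_t\sum_{\tau>t}\eta_\tau\ \Big|\ X_1,\dots,X_{t-1}\Big].$$

Starting from $D_0=0$, define
$$s_t=\lceil f_t-D_{t-1}\rceil,\qquad Z_t=D_{t-1}+s_t-f_t,\qquad D_t=D_{t-1}+(s_t-f_t)X_t .$$
If $D_{t-1}\in[0,1)$, then $s_t\in\{0,1\}$ and $Z_t\in[0,1)$. Hence $D_t=(1-X_t)D_{t-1}+X_tZ_t\in[0,1)$, and these bounds hold for all $t$ by induction.

If $s_t=1$, then $D_{t-1}<f_t$, and (1) gives
$$\sum_{\tau<t}s_\tau X_\tau=\sum_{\tau<t}f_\tau X_\tau+D_{t-1}<m.$$
So $s$ is an integral policy. Finally, $s_t=f_t$ whenever $f_t\in\{0,1\}$, and $s_t-f_t$ is determined by $X_1,\dots,X_{t-1}$. Therefore
$$\mathbb E\sum_tr_t(s_t-f_t)=\mathbb E\sum_t(s_t-f_t)\Big(\eta_t+X_t\sum_{\tau>t}\eta_\tau\Big)=\mathbb E\sum_\tau\eta_\tau Z_\tau\ge0.\qquad∎$$

### A.2. Proof of Theorem 2

Both lower bounds follow from Theorem 1 with $m=k-1$. For part 2, multiply sizes by $k$ and give inactive queries size 0. A query is served only when the load is below $k-1$, so it fits. The decision is independent of its size, so the guarantee holds conditionally on that size.

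The upper bounds use two standard facts. The first is that, for $\theta\in(0,1]$,
$$\Gamma_m(\mathbf p)\ge\theta\,\Gamma_m(\theta\mathbf p).\tag{3}$$
To see this, simulate a policy for $\theta\mathbf p$. With probability $1-\theta$, independently for each query, reject the query and report it to the simulation as inactive.

The second is that splitting a query into $n$ consecutive queries of probability $p_t/n$ cannot increase $\Gamma_m$. By the minimax theorem, $\Gamma_m(\mathbf p)$ is the minimum of $J_1(m)$ over $r\ge0$ with $\sum_tr_t=1$. Here $J_{T+1}=0$, $J_t(0)=0$, and
$$J_t(j)=J_{t+1}(j)+\big(r_t-p_t\Delta_{t+1}(j)\big)^+,\qquad\Delta_t(j)=J_t(j)-J_t(j-1).$$
With $\Delta_t(0)=\infty$, backward induction gives $\Delta_{t+1}(j)\le\Delta_t(j)\le\Delta_{t+1}(j-1)$. Give each of the $n$ copies the reward $r_t/n$. Each copy then adds at most $\frac1n(r_t-p_t\Delta_{t+1}(j))^+$ to the value at state $j$. So the value does not increase, which proves the fact.

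Now fix $\mathbf p$ with $\sum_tp_t\le k$, and fix a small $\epsilon>0$.

*Part 1.* By splitting, we may assume that $p_t\le\epsilon$ for all $t$. Let $X_t=1$ with probability $(1-\epsilon)p_t$, and let $X_t=\epsilon/T$ otherwise. The expected total size is at most $k$.

Take a magician with guarantee $\gamma$, and stop it if the first query it serves has size 1. This happens with probability at most $\epsilon$. Otherwise, after its first service, its load strictly exceeds the number of size-1 queries served. It therefore serves only while that number is below $k-1$. By (3),
$$\gamma-\epsilon\le\Gamma_{k-1}\big((1-\epsilon)\mathbf p\big)\le\Gamma_{k-1}(\mathbf p)/(1-\epsilon).$$

*Part 2.* Let query $t$ have size $(1+\epsilon)/k\le\delta$ with probability $p_t/(1+\epsilon)$, and be inactive otherwise. At most $k-1$ queries fit, so (3) bounds the guarantee by $(1+\epsilon)\Gamma_{k-1}(\mathbf p)$.

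In both parts, let $\epsilon\to0$ and take the infimum over $\mathbf p$. ∎

## Appendix B. Proofs in Section 4

### B.1. Proof of Lemma 3

Let $g_t(x)=\mathbb E_0(v_t-x)^+$, with $g_t(\infty)=0$. We first prove an inequality for a single query, dropping the subscript $t$.

**Claim 1.** *Let $\pi\in[0,\infty]$. Let $w_0,w_1$ be functions of $v$ with $0\le w_0\le1$ and $0\le w_1\le e^{bv}$. If $\pi=\infty$, assume that $w_1=0$ and omit its term. Then*
$$\mathbb E_b\big[g(\pi)\,w_0+(g(\pi)+\pi-v)\,w_1\big]\ge\mathbb E_b\big[g(v)\,(w_0+w_1-1)\big].$$

*Proof.* The case $\pi=\infty$ is immediate. Let $F$ and $Q$ be the distribution functions of $v$ under $\Pr_0$ and $\Pr_b$, and let $h(x)=x+g(x)$. Then $g'=-(1-F)$ and $h'=F$ almost everywhere. The left side minus the right side equals
$$\mathbb E_b\big[(g(\pi)-g(v))\,w_0+(h(\pi)-h(v))\,w_1+g(v)\big].$$
This is smallest when $w_0=\mathbb 1\{v\le\pi\}$ and $w_1=e^{bv}\mathbb 1\{v>\pi\}$. Its value is then
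$$\mathbb E_b\,g(\max\{v,\pi\})-\mathbb E_b\big[e^{bv}(h(v)-h(\pi))^+\big]=\int_\pi^\infty\Big((1-F(x))\,Q(x)-F(x)\,\mathbb E_b\big[e^{bv}\mathbb 1\{v>x\}\big]\Big)dx.$$
The integrand vanishes for $x<a_0$. For $x\ge a_0$, let $\rho_i$ be the original odds of the coin of value $a_i$. Then
$$\frac{\mathbb E_b[e^{bv}\mathbb 1\{v>x\}]}{Q(x)}=\sum_{i:\,a_i>x}\rho_i\prod_{l:\,x<a_l<a_i}\big(1+\rho_le^{-ba_l}\big).$$
This expression is nonincreasing in $b$ and equals $(1-F(x))/F(x)$ at $b=0$. So the integrand is nonnegative. ∎

**Step 1: a telescoping identity.** Let $U_t(c)=W_t(c)$ for $c<1$, and let $U_t(1)=1$. In particular, $U_{T+1}(c)=\mathbb 1\{c=1\}$. Define the price $\pi_t(c)=U_{t+1}(c)-U_{t+1}(c-d_t)\ge0$ for $c\ge d_t$, and $\pi_t(c)=\infty$ otherwise. Then
$$U_t(c)=U_{t+1}(c)+g_t(\pi_t(c)).$$
For $c<1$ this is the Bellman equation. For $c=1$ it holds because Lemma 2 gives $v_t\le\pi_t(1)$.

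For a feasible set $S$, let $c_t=1-d(S\cap\{1,\dots,t-1\})$, and let
$$L_t(S)=\begin{cases}g_t(\pi_t(c_t))+\pi_t(c_t)-v_t,&t\in S,\\ g_t(\pi_t(c_t)),&t\notin S.\end{cases}$$
Summing $U_t(c_t)-U_{t+1}(c_{t+1})$ over $t$ gives
$$\sum_tL_t(S)=\mathbb 1\{S\ne\emptyset\}-v(S).\tag{4}$$

**Step 2: deleting a query.** Define a measure on feasible sets by
$$\mu(S)=\int_{-1}^Pe^{by}\,\mathbb 1\{S_y=S\}\,dy.$$
Define $P^{-t}$, $S^{-t}_y$ and $\mu^{-t}$ in the same way with query $t$ deleted. These do not depend on $v_t$. Since $P\ge P^{-t}$, the total masses satisfy $|\mu|\ge|\mu^{-t}|$.

Let $A$ be a set that does not contain $t$. If $S_y=A$, then clearly $S_y^{-t}=A$. If $S_y=A\cup\{t\}$, then $y-v_t\ge-1$ and $S^{-t}_{y-v_t}=A$. Indeed, an earlier set $A'\not\ni t$ with $v(A')>y-v_t$ would make $A'\cup\{t\}$ an earlier choice at level $y$. Hence
$$\mu(A)\le\mu^{-t}(A),\qquad\mu(A\cup\{t\})\le e^{bv_t}\mu^{-t}(A).\tag{5}$$

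**Step 3: summation.** Fix $t$ and condition on all other rewards. For each $A$ with $\mu^{-t}(A)>0$, set
$$w_0=\frac{\mu(A)}{\mu^{-t}(A)},\qquad w_1=\frac{\mu(A\cup\{t\})}{\mu^{-t}(A)}.$$
The sets $A$ and $A\cup\{t\}$ have the same $c_t$, and the price $\pi_t(c_t)$ does not depend on $v_t$. If this price is infinite, then $A\cup\{t\}$ is infeasible and $w_1=0$. By (5), Claim 1 applies. Multiplying it by $\mu^{-t}(A)$, summing over $A$ and removing the conditioning gives
$$\mathbb E_b\sum_S\mu(S)L_t(S)\ge\mathbb E_b\big[g_t(v_t)\,(|\mu|-|\mu^{-t}|)\big]\ge0.$$
Sum over $t$ and apply (4). Levels $y<0$ contribute zero, and each level $y\ge0$ contributes $e^{by}(1-v(S_y))$. ∎

### B.2. Proof of Lemma 4

Index the coins of all queries by $i$. Let coin $i$ have value $a_i>0$ and be on with probability $p_i$ under $\Pr_b$. Then $\partial_bp_i=-a_ip_i(1-p_i)$, and $P$ is monotone in the coins. Write $q=q_b(y)$. If $q=0$, it vanishes for all $b$ and there is nothing to prove, so assume that $q>0$.

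Call $i$ *pivotal* if $P\le y$ when it is off and $P>y$ when it is on. In that case, let $Y_i$ be the value of $v(S_y)$ with $i$ on. Both notions depend only on the other coins. Since $q$ is multilinear in the $p_i$,
$$\partial_bq=\sum_ip_i(1-p_i)\,\mathbb E_b\Big[\Big(\frac{y\,a_i}{Y_i}+\frac{(Y_i-y)\,a_i}{Y_i}\Big)\mathbb 1\{i\text{ pivotal}\}\Big].\tag{6}$$

**The second term.** Drop the factor $1-p_i$, and read $p_i$ as the probability that $i$ is on. If a pivotal coin is on, its query belongs to $S_y$ and has reward $a_i$; otherwise switching the coin off would not change the reward of that set. For the same reason, each query has at most one such coin. Their values therefore sum to at most $v(S_y)$, and the second term of (6) is at most $o_b(y)$.

**The first term.** Read $1-p_i$ as the probability that $i$ is off. The first term of (6) then equals
$$y\,q\;\mathbb E_b\Big[\sum_{i\text{ pivotal}}\frac{p_ia_i}{Y_i}\ \Big|\ P\le y\Big].\tag{7}$$

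Fix an order of the coins. Call a coin *forced* if $P>y$ when it and the earlier coins that are on are the only coins on. Consider the procedure that goes through the coins in order, sets forced coins off, and tosses the others. It produces each configuration $\omega$ with $P\le y$ with probability
$$\frac{\Pr_b(\omega)}{\prod_{i\text{ forced}}(1-p_i)}\ge\Pr\nolimits_b(\omega)\exp\Big(\sum_{i\text{ forced}}p_i\Big).$$
These probabilities sum to at most 1. By Jensen's inequality,
$$\mathbb E_b\Big[\sum_{i\text{ forced}}p_i\ \Big|\ P\le y\Big]\le\ln\frac1q.\tag{8}$$

Now give each coin $j$ an independent exponential clock of rate $a_j$, and order the coins by decreasing clock. Let $i$ be pivotal in a configuration with $P\le y$, and switch it on. For each query in $S_y$, take its highest coin that is on, if there is one. These coins include $i$, have total value at most $Y_i$, and suffice to make $P>y$.

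With probability at least $a_i/Y_i$, coin $i$ comes last among them and is therefore forced. Averaging (8) over the order bounds (7) by $y\,q\ln(1/q)$. ∎

### B.3. Proof of Lemma 5

Write $q=q_b(y)$. If $q>0$, Lemma 4 gives
$$\partial_bz_b(y)=e^{by}q^{\,e^{by}-1}\Big(\partial_bq-y\,q\ln\frac1q\Big)\le e^{by}o_b(y).$$
If $q=0$, then $z_b(y)=0$ for all $b$. Since $P$ is bounded, we may integrate over $y\ge1$ to obtain $R'\ge-O$.

Lemma 3 states that $\int_0^\infty e^{by}[(y-1)(1-q)+o_b(y)]\,dy\le0$. Hence
$$\int_1^\infty(y-1)\,e^{by}(1-q)\,dy+O(b)\le\int_0^1(1-y)e^{by}\,dy.\tag{9}$$
Let $\Lambda(y)=-\ln z_b(y)\in[0,\infty]$ and $\alpha=e^{-3b/2}$. Then
$$e^{by}(1-q)=\int_0^{\Lambda(y)}\exp(-se^{-by})\,ds\ge\int_0^{\Lambda(y)}e^{-\alpha s}\,ds-\big(e^{3b/2}-e^{by}\big)^+.\tag{10}$$
For $y\ge3/2$, this holds by comparing the integrands. For $y<3/2$, it holds by integrating their difference over all of $[0,\infty)$.

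Let $\ell(s)$ be the length of the set $\{y\ge1:\Lambda(y)>s\}$. The integral of $y-1$ over this set is at least $\ell(s)^2/2$. Substituting (10) into (9) gives
$$\frac12\int_0^\infty e^{-\alpha s}\ell(s)^2\,ds+O(b)\le H(b).$$
Finally, $R(b)=\int_0^\infty e^{-s}\ell(s)\,ds$. The Cauchy–Schwarz inequality gives
$$(2-\alpha)R(b)^2\le\int_0^\infty e^{-\alpha s}\ell(s)^2\,ds,$$
and $G(b)=(2-\alpha)/2$. ∎

### B.4. Proof of Theorem 4

Let $n=100$, $\epsilon=1/(24n)$, $\eta=\epsilon/2$ and $D=3/(4\eta)$. Call $[i\epsilon,(i+1)\epsilon]$ *cell $i$*. Let $\phi$ be a symmetric tent of height $\epsilon/2$ on each cell $6j$, for $j=0,\dots,n-2$, and zero elsewhere.

Let $F$ be the continuous distribution function that equals $x+\phi(x)$ on $[0,1/4]$, equals $1/4$ on $[1/4,1-\eta]$, and has slope $D$ on $[1-\eta,1]$. Define $\sigma$ by $D\sigma=3/4-4\epsilon$. For a large integer $N$, the queries arrive in five groups.

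1. There are $N$ queries of size $\sigma/N$ and sure reward $D\sigma/N$.
2. For each $c\in\{0,\frac1{4N},\dots,\frac14\}$, there is a query of size $1-\sigma-c$ and sure reward $1-D\sigma-W(c)$.
3. One query has size and reward both equal to $d$, where $d$ is uniform on $\{\epsilon,4\epsilon\}$.
4. One query has reward 1 and size $x\sim F$.
5. One query has size 1, and reward $N$ with probability $1/N$.

Here $W(c)=\mathbb E\max\{F(c),\,d+F(c-d)\}$ is the optimal online reward from groups 3 and 4 with capacity $c$. The second option is available only if $d\le c$. The function $W$ is nondecreasing, and it is 2-Lipschitz on $[0,1/2]$. On $[0,1/4]$,
$$W(c)=c+\Phi(c),\qquad\Phi(c)=\phi(c)+\tfrac12\phi(c-\epsilon)+\tfrac12\phi(c-4\epsilon).$$
In particular, $W(1/4)=1/4$, so all rewards in group 2 are positive.

**The online policy.** Suppose that it serves total size $s$ from group 1. At most one query of group 2 fits. If it serves the one indexed by $c$, its expected reward is at most
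$$Ds+1-D\sigma-W(c)+W(c+\sigma-s)\le1,$$
because $D\ge2$.

Suppose instead that it serves none. Then $F(1-s)=1-Ds\ge\frac14+4\epsilon\ge d+F(1-s-d)$, so groups 1, 3 and 4 yield at most 1. Group 5 can be served only if nothing else has been, and its mean is 1. Thus $\mathrm{ALG}\le1$.

**The prophet.** As $N\to\infty$, group 5 adds 1 to the prophet's reward. We compare the reward from the other groups with $2-F(x)$, whose mean is $3/2$.

If $x\ge1-\eta$, groups 1 and 4 yield $1+\min\{1-F(x),D\sigma\}$ in the limit. The expected shortfall is $(4\epsilon)^2/2=8\epsilon^2$.

If $x\le1/4$, the prophet serves groups 1 and 4, together with one query from group 2. When $\Phi(x)=0$, it takes $c=x$ and earns $2-x=2-F(x)$. When $\Phi(x)>0$, it takes $c=x+d\le1/4$ and also serves group 3. This earns
$$2-F(x)+\phi(x)-\Phi(x+d).$$
If $x$ lies in cell $6j+1$ or $6j+4$, then $x+d$ lies in a cell congruent to 2 or 5 modulo 6, so both correction terms vanish. If $x$ lies in cell $6j$, then $\Phi(x+d)=\phi(x)/2$. The expected gain is therefore $\frac12\int\phi\,dF=(n-1)\epsilon^2/8$.

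It follows that
$$\liminf_{N\to\infty}\mathrm{OPT}\ge\frac52+\Big(\frac{99}8-8\Big)\epsilon^2>\frac52.$$
To obtain finite supports, round $x$ up to a fine grid. This cannot help the online policy. The rewards computed above are piecewise Lipschitz in $x$, so it changes the prophet's bound by an arbitrarily small amount. ∎
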